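\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand\Pr{{\mathbb P}}
\newcommand\E{{\mathbb E}}
\newcommand\Z{{\mathbb Z}}
\newcommand\RR{{\mathbb R}}
\newcommand\TT{{\mathbb T}}
\newcommand\cG{{\mathcal G}}
\newcommand\cS{{\mathcal S}}
\newcommand\eps{\varepsilon}
\newcommand\pH{p_{\mathrm H}}
\newcommand\pT{p_{\mathrm T}}
\newcommand\pE{p_{\mathrm E}}
\newcommand\pc{p_{\mathrm c}}
\newcommand\dist{\operatorname{dist}}

\begin{document}
\title{Sharpness of percolation on graphs with aperiodic order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a periodic graph the percolation transition is sharp: below the critical
probability, the size of an open cluster has an exponential tail. It has been
an open problem whether this extends to graphs with aperiodic order, such as
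those used to model quasicrystals. We show that it does not. There is a
connected cut-and-project subgraph of $\Z^2$, with a square window, on which
for a whole interval of parameters the open clusters are finite but have
infinite mean size. Sharpness also fails for a primitive substitution tiling.
On the other hand, such examples are exceptional: for every cut-and-project
scheme, in every dimension, the transition is sharp for all but countably many
sizes of the window. For symmetric planar schemes we deduce that, with the same
exceptions, the critical probabilities of the graph and its dual add up to $1$.
\end{abstract}

\section{Introduction and results}

Let $G$ be a countable graph with finite degrees, and let $0\le p<1$. Declare
each edge {\em open} with probability $p$ and {\em closed} otherwise,
independently of the other edges. We write $\Pr_p$ and $\E_p$ for probability
and expectation, and $C_x$ for the {\em open cluster} of $x$, the set of
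vertices joined to $x$ by open paths. There are three natural ways of saying
where the subcritical regime ends:
\begin{align*}
 \pH(G)&=\sup\{p:\ \Pr_p(|C_x|=\infty)=0\text{ for all }x\},\\
 \pT(G)&=\sup\{p:\ \E_p|C_x|<\infty\text{ for all }x\},\\
 \pE(G)&=\sup\{p:\ \textstyle\sup_x\Pr_p(|C_x|\ge n)
        \text{ decays exponentially in }n\}.
\end{align*}
Clearly $\pE\le\pT\le\pH$, and adding edges to $G$ cannot increase any of these
numbers. The phase transition on $G$ is {\em sharp} if all three are equal.

The graphs we consider are defined as follows. A {\em periodic graph} is a
locally finite graph $X$ on which some $\Z^n$ acts freely by automorphisms,
with finitely many orbits. Let $e_1,\ldots,e_r$ represent the orbits of edges.
A {\em cut-and-project scheme} consists of such a graph, a locally compact
metrizable abelian group $H$, and a homomorphism $\tau:\Z^n\to H$ with dense
image. A {\em window} is a list $W=(W_1,\ldots,W_r)$ of relatively compact
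subsets of $H$. For $h\in H$, the {\em cut-and-project graph} $G(W,h)$ is the
spanning subgraph of $X$ with edge set
\[
 \{e_i+\gamma:\ 1\le i\le r,\ \gamma\in\Z^n,\ \tau(\gamma)+h\in W_i\}.
\]

For example, taking $X=\Z^d$ and $H$ a torus gives the quasiperiodic subgraphs
of $\Z^d$. Taking $n=d+m$ and $H=\RR^m$, and ignoring isolated vertices, one
obtains the graphs formed by joining nearby points of a model set in $\RR^d$;
see Section~\ref{s3}. The window is {\em regular} if the boundary of each $W_i$
has Haar measure zero. With a regular window and a typical $h$, these examples
are the standard models of aperiodic order: every finite pattern that occurs
does so with bounded gaps and with a uniform frequency, and the diffraction is
pure point. See Schlottmann~\cite{Schl} or Baake and Grimm~\cite{BG}.

Menshikov~\cite{Men} and Aizenman and Barsky~\cite{AB} proved that the
transition is sharp on periodic graphs. The same is true on all
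quasi-transitive graphs (see Antunovi\'c and Veseli\'c~\cite{AV}), and
Duminil-Copin and Tassion~\cite{DCT} later found a very short proof of
sharpness. Some homogeneity is needed, as Chayes and Chayes~\cite{CC} showed by
considering thin wedges in $\Z^d$, and it is natural to ask whether aperiodic
order is enough. Percolation in this setting was studied by Hof~\cite{Hof} and
by M\"uller and Richard~\cite{MR}. In their survey, M\"uller and
Stollmann~\cite[Section 2]{MS} record the expectation that sharpness holds for
well behaved graphs that are not quasi-transitive. They refer to~\cite{Hof} for
the Penrose tiling, and state that the general case of graphs with aperiodic
order is unsettled. (Quasiperiodic subgraphs of $\Z^2$ with no added randomness
have been studied numerically by Sommers, Gullans and Huse~\cite{SGH}.)

Our first result answers the general question in the negative, even for a
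window as simple as a square. Let $\TT=\RR/\Z$, and write $\|z\|$ for the
distance from $z$ to the nearest integer. For $\alpha$ irrational and
$(u,v)\in\TT^2$, let $G_\alpha(u,v)$ be the subgraph of $\Z^2$ that contains
every horizontal edge, and contains the edge from $(x,y)$ to $(x,y+1)$
precisely when
\[
 \|\alpha x+u\|\le\|8\alpha y+v\|.
\]
This is a cut-and-project graph with $H=\TT^2$ and
$\tau(x,y)=(\alpha x,8\alpha y)$. The window for the vertical edges is the
square $\{(a,b):|a|+|b-1/2|\le1/2\}$.

\begin{theorem}\label{th1}
There is an irrational number $\alpha$ such that, for almost every
$(u,v)\in\TT^2$, the graph $G=G_\alpha(u,v)$ is connected and satisfies
$\pT(G)\le0.92$ and $\pH(G)=1$.
\end{theorem}

Our second result says that this can happen only for special windows. Call a
family of windows $W^t$, indexed by an open interval $I$, {\em nested} if the
closure of $W_i^s$ lies in the interior of $W_i^t$ for all $i$ and all $s<t$.
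The basic example is the family of dilates of a convex body about an interior
point. Let $\cG_t$ be the set of graphs $G$ for which there is an $h\in H$ with
\[
 G(W^s,h)\subseteq G\subseteq G(W^{s'},h)\qquad\text{whenever }s<t<s'.
\]
Thus $\cG_t$ contains $G(W^t,h)$ for every $h$, however we treat the edges that
fall on the boundary of the window.

\begin{theorem}\label{th2}
For every cut-and-project scheme and every nested family $(W^t)_{t\in I}$ of
windows, there is a countable set $D\subset I$ with the following property. If
$t\in I\setminus D$, then there is a number $\pc(t)$ such that
\[
 \pE(G)=\pT(G)=\pH(G)=\pc(t)\qquad\text{for every }G\in\cG_t.
\]
\end{theorem}

No assumption is made here on the dimension, the symmetry or the arithmetic of
the scheme. Theorem~\ref{th1} shows that $D$ may be non-empty: its window is
the member $t=0$ of the nested family $\{(a,b):\|a\|\le\|b\|+t\}$.

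Both theorems are proved in Section~\ref{s2}. In Section~\ref{s3} we apply
Theorem~\ref{th2} to model sets and to planar duality, and give a second
counterexample, this time with faces of bounded size.

\section{The proofs}\label{s2}

We shall use Harris's correlation inequality, the van den Berg--Kesten
inequality and Russo's formula without further comment; all may be found in
Grimmett~\cite{Gr}. The {\em vertical edge at $(x,y)$} means the edge from
$(x,y)$ to $(x,y+1)$. It helps to think of the gap between two consecutive rows
of $\Z^2$ as a wall, and of the vertical edges present there as its doors.

The plan for Theorem~\ref{th1} is this. We take $\alpha$ extremely close to a
sequence of dyadic rationals, so that at each of infinitely many scales the
graph looks periodic on a box vastly larger than the period. (Approximants of
this kind are familiar from Gordon's work~\cite{Gor} on Schr\"odinger
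operators.) Which periodic picture we see depends on the binary digits of $u$
and $v$. At some scales there are regularly spaced walls with no doors in the
box, and these trap the cluster of the origin. At other scales we see a
supercritical periodic graph, and this makes the mean cluster size large.

The difficulty is to keep these periodic graphs supercritical at a fixed $p<1$,
although their worst walls have only one door per period. This is possible
because bad walls are separated by wide supercritical bands. An open path can
run along such a band for an exponentially long distance, and so can try a
great many doors.

Let $N\ge8$ be a power of $2$, let $M=N/8$, and let $a$ be odd. Define $P(N,a)$
to be the subgraph of $\Z^2$ containing every horizontal edge, and containing
the vertical edge at $(x,y)$ if and only if
\begin{equation}\label{Pdef}
 N\mid x\qquad\text{or}\qquad \|ax/N\|+3/M\le\|ay/M\|.
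\end{equation}
This graph is connected and periodic.

\begin{lemma}\label{step}
If $\pH(P(N,a))<p<1$, then $\pH(P(NL,aL+1))\le p$ whenever $L$ is a
sufficiently large power of $2$.
\end{lemma}

\begin{proof}
Write $P=P(N,a)$, $N'=NL$, $M'=ML$, $a'=aL+1$ and $P'=P(N',a')$. All
probabilities below are taken at the parameter $p$.

The half-turn about $(0,1/2)$ maps $P$ to itself. Bollob\'as and
Riordan~\cite[Corollary 2]{BR} proved that for a connected doubly periodic
plane graph with such a symmetry, the critical probabilities $\pH$ of the graph
and its dual have sum $1$. Hence the dual of $P$ is subcritical at $1-p$, and
by~\cite{Men,AB} its clusters have exponential tails. The faces of $P$ have
bounded size, and a rectangle with no open crossing in one direction has a dual
crossing in the other. So there are $C,c>0$, depending only on $P$ and $p$,
such that in any translate of $P$, for any rectangle with integer corners and
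sides $\ell_1$ and $\ell_2$,
\begin{equation}\label{cross}
 \Pr_p(\text{no open crossing in the direction of the side }\ell_1)
 \le C\ell_1e^{-c\ell_2}.
\end{equation}

We next find large pieces of $P$ inside $P'$. For $m,n\in\Z$, choose integers
$x_m$ and $y_n$ with $ax_m\equiv-m\pmod N$ and $ay_n\equiv-n\pmod M$, and set
$P_{m,n}=P+(x_m,y_n)$. Modulo $1$ we have
\begin{equation}\label{phase}
 \frac{a'x}{N'}\equiv\frac{a(x-x_m)}N+\frac{x-mL}{NL},\qquad
 \frac{a'y}{M'}\equiv\frac{a(y-y_n)}M+\frac{y-nL}{ML}.
\end{equation}
We claim that if $L\ge4$ and
\begin{equation}\label{region}
 |x-mL|\le L,\quad 0\le y-nL\le L,\quad |x-mL|/8+3\le\dist(y,L\Z),
\end{equation}
and the vertical edge at $(x,y)$ belongs to $P_{m,n}$, then it belongs to $P'$.
Suppose first that it belongs to $P_{m,n}$ by the second alternative
in~\eqref{Pdef}. The last terms of the two congruences in~\eqref{phase} have
modulus at most $1/N$ and $1/M$, so
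\[
 \|a'y/M'\|-\|a'x/N'\|\ge3/M-1/N-1/M\ge3/M'.
\]
Otherwise $N$ divides $x-x_m$. The distance from $a'y/M'$ to $M^{-1}\Z$ is
exactly $\dist(y,L\Z)/M'$, so
\[
 \|a'x/N'\|+\frac3{M'}\le\frac{|x-mL|/8+3}{M'}
 \le\frac{\dist(y,L\Z)}{M'}\le\|a'y/M'\|.
\]
This proves the claim.

Fix $0<\eps<1/4$ with $p^{4\eps}\ge e^{-c/6}$, let $L$ be large, and put
$w=\lfloor\eps L\rfloor$. Consider the rectangles
\begin{align*}
 B_{m,n}&=[(m-1)L,(m+1)L]\times[nL+L/4,\,nL+3L/4],\\
 S_{m,n}&=[mL,mL+w]\times[nL+w,\,(n+1)L-w].
\end{align*}
All their points satisfy~\eqref{region}, so within these rectangles
\eqref{cross} applies to percolation on $P'$.

Call $B_{m,n}$ {\em good} if it has an open horizontal crossing and its right
half has an open vertical crossing. For $L$ large, this fails with probability
at most $e^{-cL/3}$. The right half of $B_{m,n}$ is the left half of
$B_{m+1,n}$, so the horizontal crossings of a run of consecutive good
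rectangles all lie in one open cluster.

If $N\mid m$, then $P'$ contains the whole column $x=mL$. For such $m$, say
that there is a {\em link at $(m,n)$} if $S_{m,n-1}$ and $S_{m,n}$ have open
vertical crossings, and the $4w$ edges of the three segments
\[
 \{mL\}\times[nL-w,nL+w]\qquad\text{and}\qquad[mL,mL+w]\times\{nL\pm w\}
\]
are open. A link joins every open horizontal crossing of $B_{m,n-1}$ to every
open horizontal crossing of $B_{m,n}$. For $L$ large, \eqref{cross} shows that
each of the two vertical crossings has probability at least $1/2$. By Harris's
inequality, a link therefore has probability at least
$p^{4w}/4\ge e^{-cL/6}/4$. For fixed $n$, links with different values of $m$
are independent.

Let $T=\lceil Le^{cL/6}\rceil$. Call a site $(j,n)\in\Z^2$ {\em occupied} if
$B_{m,n}$ is good for all $m$ with $jTN\le m\le(j+1)TN$, and there is a link at
$(m,n)$ for some multiple $m$ of $N$ in this range. A given site is unoccupied
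with probability at most
\[
 (TN+1)e^{-cL/3}+e^{-L/4},
\]
which tends to $0$ as $L\to\infty$. Sets of sites at $\ell^\infty$-distance at
least $3$ depend on disjoint sets of edges. Any site percolation on $\Z^2$ with
this range of dependence percolates once its marginals are close enough to $1$;
see Liggett, Schonmann and Stacey~\cite{LSS}. Finally, the horizontal crossings
belonging to adjacent occupied sites lie in one open cluster. So for $L$ large,
$P'$ has an infinite open cluster with positive probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Set $p_0=0.92$. We define graphs $P_k=P(N_k,a_k)$ with $\pH(P_k)<p_0$
inductively, writing $M_k=N_k/8$. Start with $N_1=8$ and $a_1=1$. Then $P_1$ is
a square lattice with each horizontal edge replaced by a path of length $8$, so
Kesten's theorem~\cite{Kes} that $\pH(\Z^2)=1/2$ gives
$\pH(P_1)\le2^{-1/8}<p_0$.

Given $P_k$, let $\theta_k$ be the minimum over its vertices $x$ of
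$\Pr_{p_0}(|C_x|=\infty)$. This is positive, as $P_k$ is connected and
periodic. Choose an integer $R_k\ge M_k$ so large that
\begin{equation}\label{Rk}
 \theta_kR_k\ge k\qquad\text{and}\qquad(1-k^{-M_k})^{R_k}\le1/k.
\end{equation}
By Lemma~\ref{step}, we may then choose a power of two $L_k\ge1000R_k$ such
that, with $N_{k+1}=N_kL_k$ and $a_{k+1}=a_kL_k+1$, we have
$\pH(P_{k+1})<p_0$.

Let $\alpha=\sum_k1/N_k$. The gaps between the $1$s in the binary expansion of
$\alpha$ are unbounded, so $\alpha$ is irrational. Unless $8\alpha y+v$ is an
integer for some $y$, every wall of $G=G_\alpha(u,v)$ has a door. Thus $G$ is
connected for almost every $(u,v)$.

Choose $(u,v)$ uniformly from $\TT^2$, and consider the events
\[
 A_k=\{\|M_kv\|\ge1/4\},\qquad
 A_k'=\{\|N_ku\|\ge1/4,\ \|M_kv\|\le1/64\}.
\]
Their probabilities are $1/2$ and $1/64$. Up to null sets, they depend only on
the first six binary digits of the fractional parts of $N_ku$ and $M_kv$. As
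$L_k\ge64$, events with different indices are independent. So for almost every
$(u,v)$, infinitely many $A_k$ and infinitely many $A_k'$ hold. Fix such a pair
with $G$ connected.

Let us examine $G$ in the box $Q=[-R_k,R_k]^2$, dropping the subscript $k$ from
$a$, $M$, $N$, $L$ and $R$. The $k$th partial sum of the series for $\alpha$ is
$a/N$, so $0<\alpha-a/N\le2/(NL)$. Hence, for $(x,y)\in Q$,
\begin{equation}\label{err}
 |\alpha x-ax/N|\le\frac1{500N},\qquad|8\alpha y-ay/M|\le\frac1{500M}.
\end{equation}
Since $a$ is odd, there are integers $x_0$ and $y_0$ with
$\|u+ax_0/N\|=\|Nu\|/N$ and $\|v+ay_0/M\|=\|Mv\|/M$.

Suppose that $A_k$ holds. By~\eqref{err}, in $Q$ the number $\alpha x+u$ is
within $1/N$ of $a(x-x_0)/N$ modulo $1$, and $8\alpha y+v$ is within $1/M$ of
$a(y-y_0)/M$. So $G$ contains those edges of $P_k+(x_0,y_0)$ in $Q$ that come
from the second alternative in~\eqref{Pdef}. It contains the others too, since
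if $N\mid x-x_0$ then
\[
 \|\alpha x+u\|\le\frac1{8M}<\Bigl(\frac14-\frac1{500}\Bigr)\frac1M
 \le\|8\alpha y+v\|.
\]
Therefore, at the parameter $p_0$, the origin is joined to the boundary of $Q$
with probability at least $\theta_k$, and $\E_{p_0}|C_0|\ge\theta_kR\ge k$. As
this holds for infinitely many $k$, we have $\pT(G)\le p_0$.

Suppose instead that $A_k'$ holds. If $(x,y)\in Q$ and $M\mid y-y_0$, then
\[
 \|8\alpha y+v\|\le\Bigl(\frac1{64}+\frac1{500}\Bigr)\frac1M
 <\Bigl(\frac14-\frac1{500}\Bigr)\frac1{8M}\le\|\alpha x+u\|.
\]
So every $M$th wall has no doors in $Q$, and a path from the origin stays in a
fixed strip of $M$ rows until it reaches one of the lines $x=\pm R$. To reach a
given one of these lines, it must use an edge from each of $R$ disjoint sets of
$M$ horizontal edges. By~\eqref{Rk}, for $p\le1-1/k$ we have
\[
 \Pr_p(|C_0|=\infty)\le2\bigl(1-(1-p)^M\bigr)^R\le2/k.
\]
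This too holds for infinitely many $k$, so $\Pr_p(|C_0|=\infty)=0$ for every
$p<1$. Since $G$ is connected, $\pH(G)=1$.
\end{proof}

We turn to Theorem~\ref{th2}. The point here is that any enlargement of the
window, however slight, makes room for a copy of every graph defined by the
original window. This lets us compare different values of $h$, and supplies the
compactness needed to make a finite-size criterion uniform.

The criterion is that of Duminil-Copin and Tassion~\cite{DCT}. Their argument
does not use transitivity; we repeat it in the form we need. For a finite set
$S$ of vertices containing $x$, let
\[
 \varphi_{G,p}(x,S)=p\sum_{yz\in E(G):\ y\in S,\ z\notin S}
 \Pr_p(x\text{ is joined to }y\text{ by an open path in }S).
\]
This quantity is increasing in $p$ and in the edge set of $G$.

\begin{lemma}\label{dct}
If $G$ is locally finite and $0<p<\pH(G)$, then every vertex $x$ lies in a
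finite set $S$ with $\varphi_{G,p}(x,S)<1$.
\end{lemma}

\begin{proof}
Suppose that this fails for $x$. Let $\Lambda$ be a finite set containing $x$,
let $\cS$ be the set of vertices of $\Lambda$ not joined by an open path to the
complement of $\Lambda$, and put $g(q)=\Pr_q(x\notin\cS)$. An edge is closed and
pivotal for the event $\{x\notin\cS\}$ if and only if it has the form $yz$ with
$y\in\cS$, $z\notin\cS$, and $x$ joined to $y$ by an open path in $\cS$. The
event $\{\cS=S\}$ is independent of the edges inside $S$. So for $p\le q<1$,
Russo's formula gives
\[
 q(1-q)g'(q)=\sum_{S\ni x}\Pr_q(\cS=S)\varphi_{G,q}(x,S)\ge1-g(q).
\]
Hence $g(q)\ge1-e^{-(q-p)}$, whatever $\Lambda$ is. Thus
$\Pr_q(|C_x|=\infty)>0$ for all $q>p$, contradicting $p<\pH(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Write $G_t(h)=G(W^t,h)$, and note that
\begin{equation}\label{shift}
 G_t(h)-\gamma=G_t(h+\tau(\gamma)).
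\end{equation}
Let $s<t$. The closure of $W_i^s$ is a compact subset of the interior of
$W_i^t$, so there is a symmetric open neighbourhood $U_{s,t}$ of $0$ with
$W_i^s+U_{s,t}\subseteq W_i^t$ for every $i$. Then
\begin{equation}\label{near}
 G_s(h)\subseteq G_t(h')\qquad\text{whenever }h-h'\in U_{s,t}.
\end{equation}
Since $\tau$ has dense image, \eqref{shift} and \eqref{near} show that
\begin{equation}\label{embed}
 G_t(h')\text{ contains a translate of }G_s(h),
 \quad\text{for all }s<t\text{ and }h,h'\in H.
\end{equation}

The function $\pc(t)=\pH(G_t(0))$ is non-increasing, so its set $D$ of
discontinuities is countable. Fix $t\notin D$ and $G\in\cG_t$.
By~\eqref{embed}, $G$ contains a translate of $G_s(0)$ for every $s<t$. Letting
$s$ increase to $t$, we see that $\pH(G)\le\pc(t)$.

It remains to prove exponential decay when $0<p<\pc(t)$. Choose $t<s<s'<s''$
with $p<\pc(s'')$. By~\eqref{embed}, $p<\pH(G_{s'}(h))$ for every $h$. Fix a
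vertex $x$ of $X$. For each $h$, Lemma~\ref{dct} gives a finite set $S_h\ni x$
with $\varphi_{G_{s'}(h),p}(x,S_h)<1$; we may assume that $S_h$ is connected in
$X$. By~\eqref{near},
\[
 \varphi_{G_s(h'),p}(x,S_h)\le\varphi_{G_{s'}(h),p}(x,S_h)
 \qquad\text{for all }h'\in h+U_{s,s'}.
\]
The set of $h'$ for which $x$ is not isolated in $G_s(h')$ is relatively
compact, so it is covered by finitely many of the sets $h+U_{s,s'}$. For all
other $h'$, the set $\{x\}$ gives $\varphi=0$.

Now $X$ has finitely many orbits of vertices. Using~\eqref{shift}, we conclude
that there are constants $\rho<1$ and $R$ such that, for every $h$, every
vertex $x$ lies in a set $S$ with $\varphi_{G_s(h),p}(x,S)\le\rho$ that is
contained in the ball of radius $R$ about $x$ in $X$.

Choose $h$ with $G\subseteq G_s(h)$, and consider percolation on $G_s(h)$. Let
$b_k$ be the supremum over $x$ of the probability that $C_x$ contains a vertex
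at distance at least $k(R+1)$ from $x$ in $X$. Splitting an open path at the
first edge by which it leaves $S$, and applying the van den Berg--Kesten
inequality, we get $b_k\le\rho b_{k-1}$ for $k\ge1$. So $b_k\le\rho^k$. Balls
in $X$ grow polynomially, and it follows that $\chi=\sup_x\E_p|C_x|$ is finite.

The tree-graph inequalities of Aizenman and Newman~\cite{AN}, which are valid
on any graph, give
\[
 \E_p|C_x|^k\le(2k-3)!!\,\chi^{2k-1}\le k!\,(2\chi^2)^k
\]
for all $x$ and $k\ge1$. Hence $\E_p\exp(|C_x|/(4\chi^2))\le2$ for every $x$.
Thus $\pE(G)\ge\pE(G_s(h))\ge p$. As $p<\pc(t)$ was arbitrary,
$\pE(G)\ge\pc(t)\ge\pH(G)$, as required.
\end{proof}

\section{Consequences and extensions}\label{s3}

Let us first say what Theorem~\ref{th2} means for model sets. Let $\Lambda$ be
a lattice in $\RR^d\times\RR^m$ whose projection $\pi$ to $\RR^d$ is injective
and whose projection $\tau$ to $\RR^m$ has dense image. Let $K\subset\RR^m$ be
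a compact convex set with $0$ in its interior, and let $\ell>0$. Write $Y_t(h)$
for the graph on the model set
$\{\pi(\lambda):\lambda\in\Lambda,\ \tau(\lambda)+h\in tK\}$ in which points at
distance at most $\ell$ are adjacent.

\begin{corollary}\label{c1}
For all but countably many $t>0$, the phase transition on $Y_t(h)$ is sharp for
every $h\in\RR^m$, and the critical probability does not depend on $h$.
\end{corollary}

\begin{proof}
It is enough to consider $t$ in a bounded interval $(0,T)$. Only finitely many
non-zero $\sigma\in\Lambda$ satisfy $|\pi(\sigma)|\le\ell$ and
$\tau(\sigma)\in T(K-K)$. Let $X$ be the graph on $\Lambda$ in which $\lambda$
is joined to $\lambda+\sigma$ for each such $\sigma$. Give the edge from $0$ to
$\sigma$ the window $tK\cap(tK-\tau(\sigma))$. These windows are nested, and
$G(W^t,h)$ is a copy of $Y_t(h)$ together with some isolated vertices.
\end{proof}

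In the plane, one expects sharpness to be accompanied by the relation
$\pH(G)+\pH(G^\star)=1$, where $G^\star$ is the dual of $G$. Let us call a
scheme with a nested family of windows {\em symmetric planar} if the following
hold. The graph $X$ is a plane graph with a locally finite polygonal drawing,
$\Z^2$ acts on it by translations, and $H$ is compact. The edges whose window
is $H$ for every $t$ form a connected spanning subgraph $X_0$. Finally, the map
$z\mapsto-z$ preserves $X$ and every $G(W^t,0)$. Note that the other graphs in
$\cG_t$ need not have any symmetry.

\begin{theorem}\label{th3}
For a symmetric planar scheme, and for all but countably many $t$, every
$G\in\cG_t$ satisfies $\pH(G)+\pH(G^\star)=1$.
\end{theorem}

We use Zhang's argument (see~\cite{Gr}), with the device of Bollob\'as and
Riordan~\cite{BR} of moving the endpoints of the arcs until their probabilities
are balanced. That argument needs both symmetry and uniqueness of the infinite
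cluster. Here we have symmetry for $h=0$, and uniqueness only for almost
every $h$; the inclusion~\eqref{near} allows us to combine the two.

\begin{proof}
We keep the notation of the proof of Theorem~\ref{th2}. Draw $X^\star$
periodically and symmetrically. Fix $0<p<1$, and couple percolation on all
subgraphs of $X$ by assigning states to the edges of $X$. For
$X_0\subseteq G\subseteq X$, call an edge of $X^\star$ {\em $G$-vacant} if the
edge it crosses is closed or is not in $G$. The faces of $X_0$ are bounded, so
percolation on $G^\star$ at $1-p$ is equivalent to the existence of an infinite
$G$-vacant path.

We claim that if $s_1<s_3$ and $p>\pc(s_1)$, then almost surely there is no
infinite $G_{s_3}(0)$-vacant path. Suppose otherwise, and set $\delta=(1-p)/5$.
Take a circle about the origin that passes through no vertex of $X$ or
$X^\star$. By an {\em open ray} we mean an infinite path along open edges of
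$G_{s_1}(0)$ that starts at a point of the circle and then stays outside it.
Define a {\em vacant ray} in the same way, using $G_{s_3}(0)$-vacant edges. By
Kolmogorov's zero-one law, we may take the circle so large that each kind of
ray exists with probability at least $1-\delta^4$.

Let $z_1,\ldots,z_{2m}$ be the points where the circle meets $X$, in cyclic
order, so that $z_{j+m}=-z_j$. Let $f_k$ be the probability that no open ray
starts at any of $z_1,\ldots,z_k$, and let $g_k$ be the same probability for
$z_{k+1},\ldots,z_m$. Symmetry and Harris's inequality give
$f_kg_k\le\delta^2$. In particular $f_m\le\delta$, while $f_0=1$. Let $k$ be
minimal with $f_k\le\delta$. No open ray starts at $z_k$ if the edge through
$z_k$ is closed, so Harris's inequality gives
$f_k\ge(1-p)f_{k-1}\ge(1-p)\delta$. Hence $g_k\le1/5$.

We may thus cut the circle into four arcs $J$, $J'$, $-J$, $-J'$, each of which
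sends out an open ray with probability at least $4/5$. By symmetry and Harris's
inequality again, for one of the two antipodal pairs of arcs, each arc of the
pair sends out a vacant ray with probability at least $1-\delta\ge4/5$. So with
probability at least $1/5$ there are two open and two vacant rays, alternating
around the circle.

Fix $s_2\in(s_1,s_3)$. By~\eqref{near}, for all $h$ in a neighbourhood of $0$
we have $G_{s_1}(0)\subseteq G_{s_2}(h)\subseteq G_{s_3}(0)$. For such $h$, our
open rays lie in $G_{s_2}(h)$, and our vacant rays are $G_{s_2}(h)$-vacant.
Open all edges of a fixed finite connected subgraph of $X_0$ containing the
ends of every edge that meets the circle. This joins the two open rays, which
then separate the tails of the two vacant rays. So with positive probability
the $G_{s_2}(h)$-vacant edges form at least two infinite clusters.

Now choose $h$ according to Haar measure, which charges every neighbourhood
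of $0$. By~\eqref{shift}, the set of $G_{s_2}(h)$-vacant edges then has a
$\Z^2$-invariant law. Moreover, each edge of $X^\star$ belongs to this set with
conditional probability at least $1-p$, given the other edges. An invariant
process with this property almost surely has at most one infinite cluster, by
the theorem of Burton and Keane~\cite{BK} in the form due to Gandolfi, Keane
and Newman~\cite{GKN}. This contradiction proves the claim.

Let $t\notin D$ and $G\in\cG_t$. If $p>\pc(t)$, choose $s_1<s_3<t$ with
$p>\pc(s_1)$. As $G$ contains a translate of $G_{s_3}(0)$, the claim shows that
$G^\star$ does not percolate at $1-p$. If $p<\pc(t)$, then by Theorem~\ref{th2}
and the Borel--Cantelli lemma only finitely many open cycles of $G$ surround a
given face, so $G^\star$ does percolate at $1-p$. Hence
$\pH(G^\star)=1-\pc(t)=1-\pH(G)$.
\end{proof}

The graph in Theorem~\ref{th1} has arbitrarily long faces, and the number
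$\alpha$ is very well approximable. One might hope to rescue sharpness by
asking for bounded faces, or for self-similarity. Our last result shows that,
for general regular windows, even the two together do not suffice.

\begin{theorem}\label{th4}
Let $1/2<p_1<p_2<1/\sqrt2$. There are cut-and-project graphs $F(h)$ with a
regular window, each obtained from $\Z^2$ by subdividing some edges once, such
that for almost every $h$ the graph $F=F(h)$ satisfies
\[
 \pE(F)\le p_1,\qquad\pH(F)\ge p_2,\qquad\pH(F^\star)\ge1-p_1.
\]
In addition, we may arrange either that $F$ is generated by a primitive
substitution on two square tiles, or that $\pT(F)\le p_1$.
\end{theorem}

In particular, $\pH(F)+\pH(F^\star)>1$. The proof rests on the rescaling
argument of Aizenman, Chayes, Chayes, Fr\"ohlich and Russo~\cite{ACCFR}; for
percolation on the related Sierpi\'nski carpets, see Kumagai~\cite{Kum}.

\begin{proof}
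Let $H$ be the group of pairs of $2$-adic integers, and $\tau:\Z^2\to H$ the
inclusion. Let $d_0<d_1<\cdots$ be positive integers with $d_{k+1}\ge d_k+3$.
Call $(x,y)\in H$ {\em slow} if there is a $k\ge1$ for which the binary digits
of $x$ and $y$ in position $d_k$ agree, and for the least such $k$ both digits
are $1$. The slow points form an open set. Its boundary lies in the null set on
which the digits differ in every position $d_k$, $k\ge1$.

Form $F(h)$ by subdividing the edges from $z$ to $z+(1,0)$ and to $z+(0,1)$
whenever $z+h$ is slow. Apart from isolated vertices, this is a cut-and-project
graph with a regular window, in which $X$ contains both versions of each edge.
We regard a subdivided edge as a single edge that is open with probability
$p^2$.

Partition $\Z^2$ into {\em $k$-cells} according to the digits of $z+h$ in the
positions above $d_k$. These cells are squares of side $2^{d_k+1}$. Call a
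$k$-cell {\em slow} if there is an agreement in one of the positions
$d_{k+1},d_{k+2},\ldots$ and the first such agreement is a pair of $1$s.
Otherwise call it {\em fast}. The type of a $k$-cell determines which of its
points are slow. In a $0$-cell, either all points are slow or none are.

Each quadrant of a $(k+1)$-cell is a $K\times K$ array of $k$-cells, where
$K=2^{d_{k+1}-d_k-1}\ge4$. The cells in the lower left quadrant are fast, those
in the upper right are slow, and those in the other two quadrants have the type
of the $(k+1)$-cell. If $d_k=d_0+3k$, this rule is a primitive $8\times8$
substitution.

A {\em domino} is the union of two adjacent congruent squares. Consider the
probability, at $p_1$, that a domino of fast $k$-cells has no open lengthwise
crossing. Consider also the probability, at $p_2$, that a domino of slow
$k$-cells has no dual lengthwise crossing, where the dual vertex $z+(1/2,1/2)$
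is counted as lying in the cell of $z$. Let $\eps_k$ be the largest of these
probabilities, over both orientations. As $p_2^2<1/2<p_1$, we may choose $d_0$
so that $\eps_0\le1/400$; this is~\eqref{cross} for $\Z^2$ and its dual.

Suppose that $\eps_k\le1/400$. A row of $m$ identical squares is crossed
lengthwise provided that its $m-1$ dominoes are crossed lengthwise and its
$m-2$ inner squares are crossed in the other direction. If dominoes of either
orientation fail with probability at most $\eps$, then the row fails with
probability at most $(2m-3)\eps$.

A domino of squares of side $2\ell$ consists of two disjoint rows of four
squares of side $\ell$, and $(5\eps)^2\le\eps/16$ when $\eps\le1/400$. So a
domino made of two $2^j\times2^j$ arrays of fast $k$-cells fails with
probability at most $16^{-j}\eps_k$. Combining crossings of alternately
horizontal and vertical dominoes of doubling size, we see that the periodic
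graph tiled by fast $k$-cells percolates at $p_1$. Let $\theta_k>0$ be the
least probability that one of its vertices lies in an infinite open cluster.

The lower half of a horizontal domino of fast $(k+1)$-cells contains only fast
$k$-cells, and consists of two disjoint rows of eight $(K/2)\times(K/2)$
arrays. The same holds for the left half of a vertical domino. For slow cells
and dual crossings we argue in the same way, using the upper or right half.
Therefore
\[
 \eps_{k+1}\le(13\eps_k)^2\le\eps_k/2,
\]
and by induction $\eps_k\le1/400$ for all $k$, and $\eps_k\to0$. Since $F$
contains dominoes of fast $k$-cells, for each $n=2^{d_k+1}$ some vertex $x$
satisfies $\Pr_{p_1}(|C_x|\ge n)\ge1/(2n)$. Thus $\pE(F)\le p_1$.

Let $A_k$ be the event that, in both coordinates of $h$, the digits in
positions $d_{k+1}$, $d_{k+1}-1$, $d_{k+1}-2$ read $001$ or $010$. Define
$A_k'$ in the same way with $101$ or $110$. Each of these events has Haar
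measure $1/16$, and events with different indices are independent. So for
almost every $h$, both kinds occur infinitely often.

If $A_k$ holds, then every point within distance $2^{d_{k+1}-2}$ of the origin
lies in a fast $k$-cell, and the eight $k$-cells around that of the origin are
fast. At $p_1$, these eight cells contain an open cycle around the origin with
probability at least $1-12\eps_k$. Hence $\pH(F^\star)\ge1-p_1$. In the same
way, the events $A_k'$ give dual cycles at $p_2$, so $\pH(F)\ge p_2$.

Finally, on $A_k$ we have $\E_{p_1}|C_0|\ge2^{d_{k+1}-2}\theta_k$. Since
$\theta_k$ depends only on $d_0,\ldots,d_k$, we may choose each $d_{k+1}$ so
that this bound is at least $k$. With this choice, $\pT(F)\le p_1$.
\end{proof}

\medskip
One question remains. Theorem~\ref{th2} does not identify the exceptional
windows, so it says nothing about any particular tiling. The window in
Theorem~\ref{th1} is a polygon but the faces are unbounded, while in
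Theorem~\ref{th4} the faces are bounded but the window has a fractal boundary.
Is the transition sharp on every planar cut-and-project graph that has both
bounded faces and polytopal windows? A positive answer would cover all the
rhombus tilings obtained by canonical projection.

\end{document}
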